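# Quantum integrability of elliptic Ruijsenaars–Schneider type models with general gauge group and matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a root system with a matter representation we attach the algebra of Weyl-invariant elliptic difference operators that have the pole structure of the Ruijsenaars–Schneider Hamiltonians. We prove that this algebra is commutative whenever the cubic prepotential of the data is critical. When the critical directions form a line and the weights satisfy a few explicit conditions, we determine the algebra completely. Its leading symbols are exactly the theta functions invariant under a second reflection group, and the model is quantum completely integrable. The result covers, in rank at least three, all five infinite series of five-dimensional gauge theories with simple gauge group and one six-dimensional tensor multiplet. It also covers models with spinor matter and a pure Chern–Simons model.

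## 1 Introduction

The commuting Hamiltonians of the elliptic Ruijsenaars–Schneider (RS) model were found in [1]. Arutyunov, Chekhov and Frolov [2] derived them from a quantum $L$-operator algebra. They asked whether their scheme extends to other root systems and to spin models, and whether it leads to new integrable systems. Analogs for other root systems are now known [3, 4], and were placed in the theory of elliptic double affine Hecke algebras by Rains [5]. These constructions depend on algebraic structures particular to the model.

Gauge theory suggests a much larger class. A group with a representation defines an algebra of monopole operators [6], which has an elliptic version [7]. Adjoint matter gives the RS model. Arutyunov and Hardi [8] recently showed that the necklace quiver gives the spin RS model, and checked commutativity of the full family for $N,\ell\le3$. Integrability is expected for the five-dimensional theories that lift to six dimensions, which are recognized by a degeneracy of their cubic prepotential [9, 10]. Operators for particular theories have been extracted from superconformal indices [11, 12, 13]. We know of no general proof that such operators commute, or that there are enough of them.

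We address both questions without using an $R$-matrix. In Section 2 we define an algebra $A$ of elliptic difference operators for an arbitrary root system and matter, and formulate the criticality condition. In Section 3 we prove that $A$ is commutative for all critical data (Theorem 1).

Section 4 contains the main result (Theorem 2). For a critical line, under conditions (T1)–(T3) below, the associated graded algebra of $A$ is the ring of theta functions invariant under a reflection group $W'$. This group has rank one less than the gauge group. The theorem gives a complete set of Hamiltonians, including higher ones for which we have no closed formula. Section 5 gives examples, and the Conclusion says what remains open.

We borrow several ideas. Defining algebras by conditions along divisors goes back to [14, 5]. The gallery construction in Appendix A follows [6, 15]. The two rulings in Section 4.2 appear in the work of Rains and Ruijsenaars [16, 5]. The induction in Section 4.4 was suggested by the Frenkel–Mukhin algorithm [17].

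## 2 The algebra of elliptic difference operators

### 2.1 Definition

Let $R\subset\mathfrak h^*$ be a reduced root system of rank $r$. Denote its simple roots by $\alpha_i$, its fundamental weights by $\varpi_i$, its Weyl group by $W$ and its coroot lattice by $Q^\vee$. Fix a lattice $\Lambda$ between $Q^\vee$ and the coweight lattice. We write $\mu\le\nu$ if $\nu-\mu$ lies in the monoid $Q^\vee_+$ generated by the simple coroots. Put
$$\Gamma=\mathbb Z+\tau\mathbb Z,\qquad X=\mathfrak h/\Gamma Q^\vee,\qquad T_\mu f(x)=f(x+\hbar\mu).$$

Let $q$ be a symmetric form integral on $Q^\vee$, and let $b\in\mathfrak h^*$. A function on $\mathfrak h$ has *type* $(q,b)$ if, for $\gamma\in Q^\vee$,
$$f(x+\gamma)=(-1)^{q(\gamma,\gamma)}f(x),\qquad f(x+\tau\gamma)=(-1)^{q(\gamma,\gamma)}e^{-\pi i\tau q(\gamma,\gamma)-2\pi i(q(\gamma,x)+b(\gamma))}f(x).$$
If $\theta$ is the odd Jacobi function and $w$ is a weight, then $\theta(w(x)+m)$ has type $(w^2,mw)$.

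A *factor* is a tuple $(w,m,d,p_+,p_-)$. Here $w\ne0$ is a weight, $m$ is an affine function of $\hbar$, $d\ge1$ is an integer with $dw(\Lambda)\subset\mathbb Z$, and $p_\pm$ are integers with $p_++p_-\ge0$. For $\mu\in\Lambda$ and $N=dw(\mu)$, set
$$\phi_\mu=\prod_j\theta\big(w(x)+m+(j+\tfrac12)\hbar/d\big)^{p},\qquad \ell(\mu)=|N|p.$$
If $N\ge0$, the product runs over $0\le j<N$ and $p=p_+$. If $N<0$, it runs over $N\le j<0$ and $p=p_-$.

We call the factor *matter* if $p_++p_->0$, and a *twist* otherwise. A hypermultiplet of mass $m$ contributes $(w,m,1,1,0)$ for each of its nonzero weights. A twist can be removed by the substitution $T_\mu\to\phi_\mu^{-1}T_\mu$, which changes only the multipliers of the coefficients. Twists encode Chern–Simons levels and gauge couplings.

Our data consist of $R$, $\Lambda$ and a finite $W$-stable family of factors. We assume that, at $\hbar=0$, no factor divisor $\theta(w+m)=0$ shares a component with a root divisor $\theta(\alpha)=0$. Define
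$$\Delta_\mu=\prod_{\rm factors}\phi_\mu\Big/\prod_{\alpha(\mu)>0}\ \prod_{j=0}^{\alpha(\mu)-1}\theta(\alpha(x)+j\hbar).$$
Then $\Delta_\mu^{-1}$ has type $(q_\mu,\ b_\mu+\frac\hbar2q_\mu(\mu,\cdot))$, where
$$q_\mu=\sum_{\alpha(\mu)>0}\alpha(\mu)\,\alpha^2-\sum\ell(\mu)\,w^2,\qquad b_\mu=-\frac\hbar2\sum_{\alpha(\mu)>0}\alpha(\mu)\,\alpha-\sum\ell(\mu)\,m\,w.\tag{1}$$
These formulas make sense for real $\mu$. The form $q_\mu$ is the Hessian of the prepotential $\frac16q_\mu(\mu,\mu)$ of [9].

Consider $W$-invariant finite sums $D=\sum a_\mu T_\mu$ whose coefficients are meromorphic near $U\times\{0\}\subset X\times\mathbb C_\hbar$, with $U$ open and $W$-stable. We call the $\mu$ with $a_\mu\neq0$ the *exponents* of $D$. Let $x\in U$ lie outside the singular locus of the union of all root and factor divisors. At $(x,0)$ we require:

- **(R1)** If $x$ is on no root divisor, then $a_\mu\in\Delta_\mu\mathcal O$ for all $\mu$.
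- **(R2)** If $x$ is on the divisor of $\alpha$, then $D$ maps $s_\alpha$-invariant holomorphic germs to holomorphic germs.

Both conditions are stable under products, so they define a sheaf of algebras $\mathcal A$ on $X/W$. Our object is its algebra of global sections $A$, an algebra over the ring $\mathbb C\{\hbar\}$ of convergent series. For dominant $\mu$, let $\mathcal A_{\le\mu}$ consist of the operators all of whose exponents are $\le\mu$. Let $W_\mu$ be the stabilizer of $\mu$.

**Lemma 1.**

(i) *Let $\alpha>0$ and let $\mu$ be an exponent of $D\in\mathcal A$. If no $\mu+k\alpha^\vee$ with $k>0$ is an exponent, then $\alpha(\mu)\ge0$ and $a_\mu\in\Delta_\mu\mathcal O$ at generic points of the divisor of $\alpha$. In particular, $a_\mu\in\Delta_\mu\mathcal O$ everywhere if $\mu$ is a maximal exponent.*

(ii) *For dominant $\mu$, every $W_\mu$-invariant germ of $\Delta_\mu\mathcal O$ is the coefficient of $T_\mu$ in a germ of $\mathcal A_{\le\mu}$.*

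The proof is in Appendix A, and does not require $R$ to span $\mathfrak h^*$. Thus $\mathcal A_{\le\mu}$ is coherent and flat over $\hbar$, with graded pieces $(\Delta_\nu\mathcal O)^{W_\nu}$ for dominant $\nu\le\mu$.

### 2.2 Critical data

We call the data *critical* if there is a nonzero dominant $\lambda\in\Lambda$ such that, with $K=\ker q_\lambda$:

- **(C1)** $q_\lambda\ge0$ and $\lambda\in K$. Every root or matter weight that vanishes at $\lambda$ vanishes on $K$.
- **(C2)** There is $v\in\mathfrak h$, affine in $\hbar$, such that $q_\kappa(K,\cdot)=0$ and $b_\kappa=q_\kappa(v,\cdot)$ for all real $\kappa\in K$ near $\lambda$.

By (C1), $q_\kappa$ and $b_\kappa$ are linear in $\kappa\in K$ near $\lambda$. For $\kappa\in K$ we use their linear extensions from now on. If $\dim K=1$, criticality says just that $q_\lambda\ge0$ has kernel $\mathbb C\lambda$ and that the masses satisfy $b_\lambda(\lambda)=0$.

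**Theorem 1.** *For critical data the algebra $A$ is commutative, and every maximal exponent of an element of $A$ lies in $K$.*

## 3 Commutativity

We fix $n$ and work modulo $\hbar^n$. All constructions are compatible as $n$ varies. The bracket $\{a,b\}=[a,b]/\hbar$ is defined by lifting modulo $\hbar^{n+1}$, and $\operatorname{ad}$ refers to this bracket. We use formal series $\sum a_\mu T_\mu$ with meromorphic coefficients and with exponents in finitely many translates of $-Q^\vee_+$.

### 3.1 Expansions and charts

A *chamber* is a dominant component $\sigma$ of the complement of the root and matter hyperplanes in $\mathfrak h_{\mathbb R}$, with $\lambda$ in its closure. Let $J=\emptyset$, or let $J=\{i\}$ if $\sigma$ has a facet on the wall $\alpha_i=0$.

We form new data as follows. Keep the roots $\pm\alpha_i$ with $i\in J$, the matter factors proportional to them, and all twists. Replace every other matter factor by the twist that agrees with it on $\sigma$. Replace every other positive root $\alpha$ by the twist $(\alpha,-\hbar/2,1,-1,1)$. Let $\mathcal S_J$ be the resulting sheaf on $X/W_J$.

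For $J=\emptyset$ we get
$$\mathcal C=\mathcal S_\emptyset=\bigoplus_\mu L_\mu T_\mu,\qquad L_\mu=\Delta^\sigma_\mu\mathcal O,$$
where $\Delta^\sigma_\mu=\Delta_\mu$ for $\mu\in\bar\sigma$. The corresponding $q^\sigma_\mu(y,y')$ is symmetric trilinear, and $b^\sigma_\mu(y)$ is symmetric bilinear. For $J=\{i\}$, the graded pieces of $\mathcal S_J$ are $L_\mu$ for $\alpha_i(\mu)>0$ and the $s_i$-invariants of $L_\mu$ for $\alpha_i(\mu)=0$.

Give $T_\mu$ the *degree* $\rho_J(\mu)$, where $\rho_J=\sum_{j\notin J}\varpi_j$. Let $\widehat{\mathcal S}_J$ be the completion towards negative degrees. Choose $\eta\in\Lambda$ inside $\sigma$, or inside the facet if $J=\{i\}$. By Lemma 1 there is a local section $D_\eta$ of $\mathcal A_{\le\eta}$ whose top-degree part $e$ is invertible in $\mathcal S_J$. Let $\widehat{\mathcal A}_J$ be the closure of the ring of series generated by $\mathcal A$ and $D_\eta^{-1}$.

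A *chart* is a local continuous isomorphism $\widehat{\mathcal A}_J\to\widehat{\mathcal S}_J$ that preserves products, brackets and top-degree parts, and preserves the property of having all exponents $\le\mu$.

**Lemma 2.** *The associated graded sheaf of $\widehat{\mathcal A}_J$ is $\mathcal S_J$. Charts exist locally and form a torsor under $\exp\operatorname{ad}\mathfrak n_J$, where*
$$\mathfrak n_J=\prod_\nu(\mathcal S_J)_{\le-\nu}$$
*and $\nu$ runs over the nonzero elements of $Q^\vee_+$ not involving $\alpha_i^\vee$, $i\in J$.*

*Proof.* The top-degree part of a section of $\mathcal A$ lies in $\mathcal S_J$. Indeed, the matter conditions become weaker, (R2) at $\alpha_i$ links only exponents differing by multiples of $\alpha_i^\vee$, and Lemma 1(i) handles the other roots.

Conversely, let $\xi\in(\mathcal S_J)_{\le\mu}$. For large $k$, the $J$-dominant exponents of $e^k\xi$ lie in $\bar\sigma$. Applying Lemma 1(ii) to them in turn shows that $e^k\xi$ is the top-degree part of a section of $\mathcal A_{\le\mu+k\eta}$. Since commutation with $D_\eta$ is nilpotent modulo $\hbar^n$, every element of the ring generated by $\mathcal A$ and $D_\eta^{-1}$ has the form $D_\eta^{-k}a$. This proves the first claim, and gives lifts of $\xi$ with exponents $\le\mu$.

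Lift the local function $\rho_J(x)$ in this way to $\hat x$. The derivation $\{\cdot,\hat x\}$ acts on the graded piece of degree $k$ as multiplication by $k$. Its eigenspaces therefore split the filtration and define a chart. Every chart $\varphi$ arises so, with $\hat x=\varphi^{-1}(\rho_J(x))$. Two lifts are conjugate by $\exp\operatorname{ad}h$ for a unique $h\in\mathfrak n_J$, found degree by degree from $\{h,\rho_J(x)\}=(\deg h)h$. ∎

The lemma also applies with $\mathcal S_{\{i\}}$ in place of $\mathcal A$ and with $J=\emptyset$. We call the resulting charts *rank-one charts*. We choose them to preserve each string $\mu+\mathbb Z\alpha_i^\vee$ of exponents. A chart for $J=\{i\}$ extends, by inverting and completing, to $\widehat{\mathcal A}_\emptyset$. Its composite with a rank-one chart is a chart for $J=\emptyset$.

### 3.2 Normal form

Let $Y\subset X$ be the abelian subvariety with tangent space $K$, and let $X'=X/Y$. A divisor pulled back from $X'$ is *vertical*. It is *resonant* if it is a component of $u(x+v)\in\Gamma$ at $\hbar=0$, for some nonzero weight $u$ vanishing on $K$.

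The superscripts ${\rm loc}$ and ${\rm res}$ mean that poles along vertical, respectively resonant, divisors are allowed. For $\widehat{\mathcal A}_\emptyset$ this means inverting the elements whose leading terms are local equations of such divisors. Lemma 2 remains valid. The rest of this subsection holds for either localization.

For $\kappa\in K\cap\Lambda$, let $Z_\kappa$ consist of the operators
$$[f]=f(x+v)\,\Delta^\sigma_\kappa T_\kappa,$$
where $f$ is $K$-invariant, has type $(q_\kappa,0)$, and has only the allowed poles. By (C2) these are global sections of $L^{\rm loc}_\kappa T_\kappa$. They commute, because the $\Delta^\sigma_\kappa T_\kappa$ commute and $T_\kappa$ fixes $K$-invariant functions. Let $\widehat Z$ be the completion of $\bigoplus Z_\kappa$.

For $\omega\in\mathfrak h^*$, let $c_\omega$ be the constant Čech cocycle on $X$ given by $\gamma_1+\tau\gamma_2\mapsto\omega(\gamma_2)$. Fix a subspace $\Omega\subset\mathfrak h^*$ that restricts isomorphically onto $K^*$. Then $V_\Omega=\{c_\omega:\omega\in\Omega\}$ restricts isomorphically onto $H^1(Y,\mathcal O)$. We claim that
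$$\begin{aligned}&H^0(X,L^{\rm loc}_\mu)=H^1(X,L^{\rm loc}_\mu)=0&&(\mu\notin K),\\ &H^0(X,L^{\rm loc}_\mu)=Z_\mu,\quad H^1(X,L^{\rm loc}_\mu)=Z_\mu\otimes V_\Omega&&(\mu\in K).\end{aligned}\tag{2}$$

Since the elements $[f]$ lift in $\hbar$, it suffices to take $n=1$. By (C2) and symmetry, $L_\mu$ has degree zero on the fibre $x+Y$. Its multipliers there are $e^{-2\pi iq_\gamma(\mu,x+v)}$ for $\gamma\in K\cap Q^\vee$.

If $\mu\notin K$, then $q_\lambda(\mu,\cdot)\ne0$, so this bundle is nontrivial off the resonant divisors. A nontrivial line bundle of degree zero on an abelian variety has no cohomology [18]. Hence localization kills all direct images of $L_\mu$ on $X'$. If $\mu\in K$, then $L_\mu$ is pulled back from $X'$, and the localized base is affine. This proves (2).

**Lemma 3.** *Let a sheaf of charts on a compact manifold be a torsor under $\exp\operatorname{ad}\mathfrak n$, with $\mathfrak n$ of negative degree. Suppose that $Z_-=H^0(\mathfrak n)$ is abelian and that $H^1(\mathfrak n)=Z_-\otimes V_\Omega$ in each degree. Then there are local charts with transition maps $\exp\operatorname{ad}c$, where $c\in Z_-\otimes V_\Omega$. Two such systems differ by $\exp\operatorname{ad}z$ with $z\in Z_-$.*

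*Proof.* Use a finite cover by closed polydiscs. Our sheaves are direct limits of coherent sheaves in each degree, so they are acyclic on it. Suppose the transition maps have the required form above degree $-k$. The discrepancy in degree $-k$ is an additive cocycle, so it equals $c'+\delta h$ with $c'\in Z_-\otimes V_\Omega$. Absorb $c'$ into $c$ and $h$ into the charts, and continue.

For uniqueness, look at the highest degree in which two systems differ. There $\delta h=c'-c$, so $c'=c$ and $h\in Z_-$. Remove $h$ and continue. ∎

Call such a system of charts *normal*. Its transition maps fix $\widehat Z$. Hence $\widehat Z$ maps to the global sections of $\widehat{\mathcal A}^{\rm loc}_\emptyset$, and the map is onto by (2) applied to leading terms. We obtain a canonical algebra isomorphism
$$\chi:\ H^0(X,\widehat{\mathcal A}^{\rm loc}_\emptyset)\longrightarrow\widehat Z.\tag{3}$$

It does not depend on $\Omega$. Indeed, for a weight $u$ vanishing on $K$, the cocycle $c_u$ is a multiple of the coboundary of $(\theta'/\theta)(u(x+v))$. This function commutes with $\widehat Z$. So a normal system for one $\Omega$ can be changed to a normal system for another without changing $\chi$.

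*Proof of Theorem 1.* By (3), any commutator in $A$ vanishes modulo $\hbar^n$ for every $n$. By Lemma 1, the coefficient at a maximal exponent $\mu$ is a nonzero global section of $\Delta_\mu\mathcal O\subset L_\mu$. So $\mu\in K$ by (2). ∎

## 4 Complete integrability

### 4.1 The second reflection group

Assume now that the data are critical, that $K=\mathbb C\lambda$, and that $r\ge3$. We impose three conditions.

- **(T1)** $\alpha_i(\lambda)\in\{0,1\}$ for all $i$. We call $i$ *marked* if $\alpha_i(\lambda)=1$.
- **(T2)** For marked $i$, every matter weight satisfies $w(\lambda)\,w(s_i\lambda)\ge0$. Moreover $\alpha_i-\alpha_i'$ is dominant, where $\alpha_i'=q_\lambda(\alpha_i^\vee,\cdot)$.
- **(T3)** No component of a matter divisor is resonant.

Condition (T3) is a genericity condition on the masses. For unmarked $i$, put $\alpha_i'=\alpha_i$. Define
$$s_i'y=y-\alpha_i'(y)\alpha_i^\vee.$$

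For each $i$ there is a chamber $\sigma_i$ with a facet on the wall $\alpha_i=0$. To find it, perturb $\lambda+s_i\lambda$ first within the wall and then off it. For marked $i$, (T2) ensures that $\lambda\in\bar\sigma_i$ and that no matter weight is proportional to $\alpha_i$.

Fix a marked $i$, and drop the index. The trilinear form $q^{\sigma}-\alpha^3$ is $s$-invariant. Hence there is a linear form $\beta$ with $\beta(\alpha^\vee)=2$ such that
$$q^\sigma_\mu(\alpha^\vee,y)=\alpha(\mu)\beta(y)+\beta(\mu)\alpha(y).\tag{4}$$
Setting $\mu=y=\lambda$ gives $\beta(\lambda)=0$. Setting only $\mu=\lambda$ then gives $\beta=\alpha'$.

It follows that each $s_i'$, marked or not, is the $q_\lambda$-orthogonal reflection in $\alpha_i^\vee$. These reflections preserve $Q^\vee$ and generate a finite group $W'$ acting on $\mathfrak h/K$. We let them act on $X$ linearly in the coordinate $z=x+v$. For unmarked $i$ this is the action of $s_i$, because $s_i$-invariance of $b_\lambda$ gives $\alpha_i(v)=0$.

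Let $\Theta_l$ be the space of entire functions of type $(lq_\lambda,0)$, and let $\Theta=\bigoplus_{l\ge0}\Theta_l$. By Theorem 1 and (T1), the maximal exponents of $D\in A$ are multiples $l\lambda$ with $l\geq 0$. The largest such $l$ is the *order* of $D$. The corresponding term is $[f]$ with $f\in\Theta_l\otimes\mathbb C\{\hbar\}$, and $f$ is the *symbol* of $D$.

**Theorem 2.** *Under these assumptions the symbol map is an isomorphism*
$$\operatorname{gr}A\ \cong\ \Theta^{W'}\otimes\mathbb C\{\hbar\}.$$
*In particular, $A$ contains $r$ commuting operators that are algebraically independent and remain so at $\hbar=0$.*

The last statement follows from the first, since $\Theta$ is the section ring of an ample bundle on $X'$ and $\dim X'=r-1$.

The idea of the proof is as follows. The map $\chi^{-1}$ already produces formal commuting operators, but they have poles at resonances. We show that $W'$-invariance allows these poles to be removed, and that the resulting series terminate.

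### 4.2 The rank-one algebra

Fix a marked $i$ and write $\mathcal S=\mathcal S_{\{i\}}$. Let $B$ be the quotient of $X$ by the elliptic curve in the direction $\alpha^\vee$. Both $X/s$ and $X/s'$ are $\mathbb P^1$-bundles over $B$. We write $\pi$ for the projections to $B$.

By (4), $L_\mu$ has degree $2\alpha(\mu)+2\alpha'(\mu)$ on the elliptic fibres. The sheaf $\mathcal S_{\le\lambda}$ is the direct image of $L_\lambda$, which has degree two. Locally on $B$, choose a basis $y_1,y_2$ of $\pi_*\mathcal S_{\le\lambda}$. The symbols of the $y_j$ are $s'$-invariant, because the two zeros of each on a fibre are exchanged by $s'$.

We first describe $\mathcal S$ at $\hbar=0$. Near a fixed point of $s$, let $t$ be an odd coordinate. Then $\mathcal S_{\le\lambda}$ has a basis
$$a=(T_+-T_-)/t,\qquad b=T_++T_-,$$
where $T_+$ has exponent $\lambda$ and $T_-=s(T_+)$. The element $b^2-t^2a^2=4T_+T_-$ generates $L_{2\lambda-\alpha^\vee}$. Induction on $\alpha(\mu)$, using Lemma 1, gives
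$$\mathcal S_{\le\mu}=\operatorname{Sym}^{\alpha(\mu)}(\mathcal S_{\le\lambda})\otimes\mathcal S_{\le\mu-\alpha(\mu)\lambda}.$$

So $\mathcal S_{\le\mu}$ is the direct image of a line bundle $\mathcal L_\mu$ on the $\mathbb P^1$-bundle $\mathcal P=\mathbb P(\mathcal S_{\le\lambda})$ over $X/s$. The equation $T_+T_-=0$ defines a divisor $X_\infty\cong X$ in $\mathcal P$, and
$$\mathcal L_\mu|_{X_\infty}=L_\mu,\qquad\mathcal L_{\mu-\alpha^\vee}=\mathcal L_\mu(-X_\infty).$$
Expansion in a rank-one chart is expansion along $X_\infty$.

Let $B^\circ\subset B$ be the set over which $s\ne s'$. Its complement is the divisor $(\alpha'-\alpha)(x)+\alpha'(v)\in\Gamma$. This divisor has no vertical component, because $(\alpha'-\alpha)(\lambda)=-1$. Over $B^\circ$ the ratio $y_1/y_2$ is not $s$-invariant, so $y_1,y_2$ trivialize $\mathcal S_{\le\lambda}$. Therefore
$$\mathcal P|_{B^\circ}=X/s\times_{B^\circ}X/s'.$$
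Call the fibres of the second projection *lines*. A line meets $X_\infty$ in a pair $\{z,s'z\}$. The bundle $\mathcal L_\mu$ has degree $\alpha'(\mu)$ on lines.

We return to arbitrary $n$.

**Lemma 4.**

(a) *If $\alpha'(\mu)\ge\alpha(\mu)$, then $R^1\pi_*\mathcal S_{\le\mu}=0$.*

(b) *Taking symbols identifies the global sections of $\mathcal S_{\le l\lambda}$ with the $s'$-invariants in $\Theta_l\otimes\mathbb C[\hbar]/\hbar^n$. These sections commute.*

(c) *Define $\mathcal S^{\rm loc}$ by inverting the sections in* (b) *that are nonzero modulo $\hbar$. If $\mu-\mathbb Z_{\geq0}\alpha^\vee$ contains some $\kappa\in K$, then $H^0(B,\pi_*\mathcal S^{\rm loc}_{\le\mu})$ consists of the lifts of the $s'$-invariants in $Z_\kappa$. Otherwise it is zero. In both cases $H^1=H^0\,c_\omega$, where $\omega(\alpha^\vee)=0$ and $\omega(\lambda)\ne0$.*

*Proof.* (a) The graded pieces have positive degree on the elliptic fibres, or degree $\ge0$ on the fibres of $X/s$.

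(b) We have $\pi_*\mathcal S_{\le\mu}=0$ for $\alpha'(\mu)<0$, since $\mathcal L_\mu$ is then negative on lines. So a section of $\pi_*\mathcal S_{\le l\lambda}$ is determined by its symbol. At $\hbar=0$ it is constant on lines, so its symbol is $s'$-invariant.

For any $n$, products of $l$ of the $y_j$ have $s'$-invariant symbols, since $s'$ commutes with translation by $\lambda$. They span the invariants modulo $\hbar$, and hence modulo $\hbar^n$. By induction on $n$ there are no other sections. The local lifts are unique, so they glue. The bracket of two global sections has zero symbol, so it vanishes.

(c) Multiplication by an inverted section of order one shifts $\mu$ by $\lambda$. This changes $\alpha(\mu)$ by one and fixes $\alpha'(\mu)$. We distinguish three cases.

- If $\alpha'(\mu)<0$, then $\pi_*\mathcal S^{\rm loc}_{\le\mu}=0$.
- If $\alpha'(\mu)=0$, shift so that $\alpha(\mu)=0$. Then $\pi_*\mathcal S_{\le\mu}$ is locally generated by an invertible element, which reduces us to $\mu=0$. By the proof of (b), $\pi_*\mathcal S^{\rm loc}_{\le\mu}$ is flat over $\mathbb C[\hbar]/\hbar^n$, with reduction $(\pi_*L_\mu^{\rm loc})^{s'}$.
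- If $\alpha'(\mu)>0$, shift so that $\alpha(\mu)=\alpha'(\mu)$. By (a), $\pi_*\mathcal S_{\le\mu}$ maps onto $\pi_*L_\mu$. The fibre degree of $L_\mu$ is at least four, so its direct image on $X/s'$ is generated by sections along the fibres. Thus $\pi_*L_\mu$ generates $\pi_*L^{\rm loc}_\mu$ over the $s'$-invariant localized functions, and these lift by the previous case. Hence $\pi_*\mathcal S^{\rm loc}_{\le\mu}\to\pi_*L_\mu^{\rm loc}$ is onto.

So $\pi_*\mathcal S^{\rm loc}_{\le\mu}$ has a finite filtration by the sheaves $\pi_*L^{\rm loc}_\nu$ with $\alpha'(\nu)>0$, and possibly one piece with $\alpha'(\nu)=0$. The group $H^1(B,\pi_*L^{\rm loc}_\nu)$ injects into $H^1(X,L_\nu^{\rm loc})$, and $c_\omega$ is pulled back from $B$. The claim follows from (2) and (b). ∎

For unmarked $i$, Lemma 4 holds with $B$ replaced by $X/s$ and $\pi$ by the identity. It is then immediate from Lemma 1 and (2), since every $s$-invariant $[f]$ already lies in $\mathcal S^{\rm loc}$.

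### 4.3 Reflections and poles

The algebras $\mathcal C$ for different chambers differ only along matter divisors with $w(\lambda)=0$. These divisors are vertical. So $\widehat{\mathcal A}^{\rm loc}_\emptyset$ and $\chi$ do not depend on the chamber. By (T3), neither does $\widehat{\mathcal A}_\emptyset$ near a generic point of a resonant divisor.

For $\nu$ as in Lemma 2, (T2) gives $\alpha_i'(-\nu)\ge\alpha_i(-\nu)$. By Lemma 4(a), charts for $J=\{i\}$ therefore exist over $\pi^{-1}(U)$, for small polydiscs $U$ in the base. We use these charts to define $\widehat{\mathcal A}^{\rm loc}_{\{i\}}$ from $\mathcal S^{\rm loc}$.

**Lemma 5.** *If $F\in\widehat Z$ is $s_i'$-invariant, then $\chi^{-1}(F)$ is a global section of $\widehat{\mathcal A}^{\rm loc}_{\{i\}}$.*

*Proof.* By Lemma 4(c), Lemma 3 applies to $\pi_*\mathfrak n^{\rm loc}_{\{i\}}$. It gives localized charts $\varphi_U$ with transition maps $\exp\operatorname{ad}(\tilde z\,c_\omega)$, where $\tilde z$ lifts an $s_i'$-invariant element $z\in\widehat Z$.

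The localized rank-one charts form a torsor whose Lie algebra is $\prod_{k>0}L^{\rm loc}_{-k\alpha_i^\vee}$. By (2) there is a global one, $\psi$. It preserves strings, and a string contains at most one point of $K$. So (2) gives $\psi(\tilde z)=z$.

Thus the $\psi\varphi_U$ form a normal system for $J=\emptyset$. If $\tilde F$ is the lift of $F$, we conclude that $\chi^{-1}(F)=\varphi_U^{-1}(\tilde F)$. ∎

**Lemma 6.** *Let $\xi\in\pi_*\mathcal S^{\rm loc}(U)$ have exponents in $\mu+\mathbb Z\alpha^\vee$ and be regular modulo $\hbar^{n-1}$. Suppose that, in unlocalized rank-one charts, its coefficients at all exponents $>\mu$ are regular.*

(i) *If $\alpha'(\mu)<0$, then $\xi$ is regular, that is, $\xi\in\pi_*\mathcal S(U)$.*

(ii) *If $\mu\in K$, then the polar part of its coefficient at $\mu$ is $s'$-invariant.*

*Proof.* For unmarked $i$, subtract regular sections until $\xi\in\mathcal S^{\rm loc}_{\le\mu}$. This sheaf is zero in case (i), and consists of $s$-invariant operators in case (ii).

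Let $i$ be marked. The polar part of $\xi$ is $\hbar^{n-1}$ times a section of $\mathcal L_{\mu_0}(\Phi)|_\Phi$. Here $\mu_0\ge\mu$, and $\Phi\subset\mathcal P$ is the zero divisor of one of the inverted sections. By hypothesis, this section is divisible by the power of the equation of $X_\infty$ that makes it a section of $\mathcal L_\mu(\Phi)|_\Phi$.

No component of $\Phi$ lies over the complement of $B^\circ$, since that divisor has no vertical component. Over $B^\circ$ the divisor $\Phi$ is pulled back from $X/s'$, and $\mathcal L_\mu(\Phi)$ has degree $\alpha'(\mu)$ on its lines. If this degree is negative, the section vanishes. If $\mu\in K$, the section is pulled back from $X/s'$, so its restriction to $X_\infty$ is $s'$-invariant. ∎

### 4.4 Proof of Theorem 2

Let $D\in A$ have order $l$. Its top-degree part for $J=\{i\}$ is a global section of $\mathcal S_{\le l\lambda}$. By Lemma 4(b), the symbol of $D$ is $W'$-invariant.

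Conversely, let $f\in\Theta_l^{W'}$. We construct an operator with symbol $f$ in three steps.

**Step 1. Removing the poles.** By induction on $n$, we construct a $W'$-invariant series
$$F=[f]+\sum_{k<l}[f_k],$$
with only resonant poles and exponents $\le l\lambda$, such that $D=\chi^{-1}(F)$ lies in $\widehat{\mathcal A}_{\{i\}}$ for every $i$.

Lift the solution modulo $\hbar^{n-1}$ to any such series modulo $\hbar^n$. By the resonant version of (3), $D$ has poles only along resonant divisors. They occur only at order $\hbar^{n-1}$.

Let $\mu$ be an exponent of maximal height $\rho_\emptyset(\mu)$ at which $D$ has a pole in an unlocalized chart. The polar part at $\mu$ is a global section of $L^{\rm res}_\mu/L_\mu$, independent of the chart and the chamber.

For each $i$, Lemma 5 places $D$ in $\widehat{\mathcal A}^{\rm loc}_{\{i\}}$. Apply an unlocalized chart over $\pi^{-1}(U)$, and let $\xi$ be the component on the string through $\mu$. It satisfies the hypotheses of Lemma 6.

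Suppose $\mu\notin K$. Write $l\lambda-\mu=\nu=\sum\nu_i\alpha_i^\vee$ with $\nu_i\ge0$. Since
$$0<q_\lambda(\nu,\nu)=\sum_i\nu_i\,q_\lambda(\alpha_i^\vee,\nu),$$
some $i$ has $\alpha_i'(\mu)=-\alpha_i'(\nu)<0$. Lemma 6(i) shows that there is no pole at $\mu$, a contradiction.

Hence $\mu=k\lambda$ with $k<l$. The polar part descends to $X'$, and it is $W'$-invariant by Lemma 6(ii). The obstruction to realizing it by an invariant meromorphic function lies in $H^1(X',L_{k\lambda})^{W'}$.

This group is zero. An ample line bundle on an abelian variety has cohomology only in degree zero, and its inverse only in top degree [18]. Since $\dim X'\ge2$, this settles $k\ne0$. For $k=0$, the group $W'$ has no invariants in $H^1(X',\mathcal O)$, because its roots span $\mathfrak h/K$.

We can therefore change $f_k$ by $\hbar^{n-1}$ times an invariant function and cancel the pole. Higher exponents are unaffected. Continuing downwards in height makes every coefficient regular. Lemma 6(i), with $\mu$ far enough down each string, then gives $D\in\widehat{\mathcal A}_{\{i\}}$ for all $i$.

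**Step 2. The series terminates.** Sections of $\widehat{\mathcal A}_{\{i\}}$ are $s_i$-invariant. So the set of exponents of $D$ is $W$-stable and bounded above by $l\lambda$. Hence $D$ is a finite $W$-invariant operator.

At a generic point of a matter divisor we have $\widehat{\mathcal A}_\emptyset=\widehat{\mathcal C}$, so $a_\mu\in\Delta^\sigma_\mu\mathcal O$ there. By invariance, the same holds for all $W$-translates of $\sigma$. These lie on both sides of every matter hyperplane. Hence $a_\mu\in\Delta_\mu\mathcal O$ at these points.

It follows that the coefficient at an exponent of maximal height lies in $(\Delta_\mu\mathcal O)^{W_\mu}$ everywhere. Subtract a local section given by Lemma 1(ii), and repeat. We conclude that $D$ is a global section of $\mathcal A_{\le l\lambda}/\hbar^n$.

**Step 3. Convergence.** We now have compatible sections for all $n$. Grauert's comparison theorem [19] identifies the $\hbar$-adic completion of $H^0(\mathcal A_{\le l\lambda})$ with $\varprojlim H^0(\mathcal A_{\le l\lambda}/\hbar^n)$. So $A$ contains an operator whose symbol is congruent to $f$ modulo $\hbar$. By Nakayama's lemma, every element of $\Theta_l^{W'}\otimes\mathbb C\{\hbar\}$ is a symbol. ∎

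## 5 Examples and connection to known models

### 5.1 The RS and spin RS models

Let $\kappa\in K\cap\bar\sigma$ be minuscule, and let $f$ be an entire $W_\kappa$-invariant function of type $(q_\kappa,0)$. By Lemma 1,
$$H_f=\sum_{w\in W/W_\kappa}w([f])\tag{5}$$
belongs to $A$.

For one adjoint hypermultiplet, $q_\mu=0$. Two opposite twists along the roots, with suitable masses, make $b_\mu=0$. The data are then critical with $K=\mathfrak h$. In type $A$, the operators (5) are the RS Hamiltonians up to removal of the twists.

For the necklace $SU(N)^\ell$ with bifundamental matter, put $A_{p,k}=x^p_1+\dots+x^p_k$. At the diagonal fundamental coweights, (1) gives
$$q=\sum_p(A_{p,k}-A_{p+1,k})^2.$$
With the same twists at each node, the data are critical and $K$ is the diagonal. The functions $f=\prod_p\theta(u+A_{p,k}-A_{p+1,k})$ give $(N-1)\ell$ independent operators (5). They are the traceless version of the family in [8], and they commute for all $N$ and $\ell$ by Theorem 1.

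### 5.2 Models with a critical line

In the table, $V$ is the defining representation, $S$ is a spinor representation, and $\sum'$ omits the indices $1$ and $N$. We take $r\ge3$ and $\Lambda=Q^\vee+\mathbb Z\lambda$. The forms $q_\lambda$ are computed from (1).

| | Group | Matter | $\lambda$ | $q_\lambda$ | $\alpha_i-\alpha_i'$ | $W'$ |
|---|---|---|---|---|---|---|
| 1 | $Sp(2r)$ | $(2r+6)V$ | $e_1$ | $2\sum_{b\ge2}x_b^2$ | $x_1+x_2$ | $B_{r-1}$ |
| 2 | $SO(N)$ | $(N-2)V$ | $e_1$ | $2\sum_{b\ge2}x_b^2$ | $x_1+x_2$ | $B_{r-1}$ |
| 3 | $SU(N)$ | $(N+2)(V+V^*)$ | $e_1-e_N$ | $2\sum'x_b^2$ | $x_1+x_2$, $-x_{N-1}-x_N$ | $B_{r-1}$ |
| 4 | $SU(N)$ | $\wedge^2V+5V+(N+1)V^*$ | $e_1-e_N$ | $\sum'x_b^2+(x_1+x_N)^2$ | $-x_N$, $x_1$ | $A_{r-1}$ |
| 5 | $SU(N)$ | ${\rm Sym}^2V+(N-2)V^*$ | $e_1-e_N$ | $\sum'x_b^2+(x_1+x_N)^2$ | $-x_N$, $x_1$ | $A_{r-1}$ |
| 6 | $Spin(N)$, $7\le N\le10$ | $(N-6)V$, spinors of total dimension 48 | $e_1+e_2$ | $(x_1-x_2)^2+\sum_{b\ge3}x_b^2$ | $x_1$ | $B_{r-1}$ |
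| 7 | $Spin(7)$ | $2V+5S$ | $e_1+e_2$ | $\frac12(x_1-x_2)^2+\frac32x_3^2$ | $\frac12(x_1+x_2+x_3)$ | $G_2$ |
| 8 | $SU(4)$, level 8 | none | $\varpi_1^\vee$ | $\sum_{2\le b<c}(x_b-x_c)^2$ | $2x_1+2x_2$ | $G_2$ |

Row 5 includes three sets of twists $(w,m,1,1,-1)$, with $w$ running over the weights of $V^*$. Row 8 has two sets of twists $(w,m,4,1,-1)$, with $w$ running over the weights of $V$. In row 6 with $N=8$ we take three spinors of each chirality.

Conditions (C1) and (T1) and the dominance in (T2) can be read off the table. The matter weights are integral on $\lambda$ and satisfy $|w(\alpha_i^\vee)|\le1$ for marked $i$, so none changes sign. The only exceptions to this bound are the weights $2x_a$ in row 5, which pass between $\pm2$ and $0$.

Impose $b_\lambda=0$, which is one or two linear conditions, and let the masses be otherwise very general. Then $v=0$ and no matter mass is torsion, so (C2) and (T3) hold.

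**Corollary.** *For every row of the table, $A$ is commutative and $\operatorname{gr}A=\Theta^{W'}\otimes\mathbb C\{\hbar\}$. Each of these models is quantum completely integrable.*

Rows 1–5 are the five infinite series in [10] whose six-dimensional lift has one tensor multiplet. For these series, $W'$ agrees with the Weyl group of the six-dimensional gauge algebra listed there, with its outer twist taken into account. Operators for the theories of rows 1 and 3 were derived from indices in [13].

In some rows, Hamiltonians of order one do not suffice. Looijenga's theorem [20] states that the invariant theta functions of a coroot lattice, taken with the basic form, make a polynomial ring whose degrees are the affine comarks. For $Spin(10)$ with $4V+3S$, the lattice $Q^\vee/(Q^\vee\cap K)$ is the coroot lattice of $B_4$. So $A$ is a polynomial ring in five operators of orders $1,1,1,2,2$.

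In row 8 the lattice is that of $G_2$, and the orders are $1,1,2$. After removing the twists, the first two operators are
$$H_f=\sum_{a=1}^4\frac{f(x_b:b\ne a)}{\prod_{b\ne a}\theta(x_a-x_b)}\,e^{\hbar\partial_a},$$
where $f$ is a symmetric theta function of type $(\sum_{b<c}(x_b-x_c)^2,0)$ in three variables. Operators of this kind were studied in [12]. Theorem 2 supplies a third, independent one.

## 6 Conclusion

For critical data, the pole structure of the RS Hamiltonians is by itself enough to force commutativity. For a critical line satisfying (T1)–(T3), it also determines the full algebra of integrals.

Several problems remain. Theorem 2 does not treat rank two, critical spaces of dimension greater than one, or data violating (T1) or (T2). For critical data of these kinds we have Theorem 1 and the operators (5), but no general existence theorem. Half-hypermultiplets lie outside our definition. Finally, our proof gives no closed formula for the higher Hamiltonians. An $L$-operator algebra of the kind constructed in [2] might provide one.

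## Appendix A. Proof of Lemma 1

**(i)** Near a generic point of the divisor of $\alpha$, let $t$ be the odd coordinate given by $\alpha$. By (R1), no coefficient has a pole along $\hbar=0$.

For $\hbar\ne0$, the points $x+\hbar\mu$ have distinct images modulo $s_\alpha$, except on the hypersurfaces $t+j\hbar=0$. There $\mu$ is paired with $\mu-k\alpha^\vee$, where $k=\alpha(\mu)-j$. Apply (R2) to invariant polynomials and interpolate. We find that $a_\mu$ can have a pole only if its partner is a different exponent of $D$, and that the pole is then simple.

The set of exponents is $s_\alpha$-stable. Under the hypothesis of (i), this gives $\alpha(\mu)\ge0$, and a partner must have $1\le k\le\alpha(\mu)$. So the poles lie at $0\le j<\alpha(\mu)$, as claimed. For maximal $\mu$, combine this with (R1) and extend across codimension two.

**(ii)** Fix $x_0\in X$ and put $y=x-x_0$. Let $R_0$ be the system of roots whose divisors contain $x_0$, and let $W_0$ be its Weyl group. Up to a unit, $\Delta_\mu$ equals a product $\Delta^0_\mu$ of powers of linear functions
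$$\alpha(y)+j\hbar,\qquad w(y)+m'\hbar+(j+\tfrac12)\hbar/d.$$
These come from the roots and factors whose divisors contain $x_0$, with $m'=dm/d\hbar$. To them assign the real hyperplanes $\alpha=j$ and $w=(j+\frac12)/d$. The group $W_0\ltimes\Lambda$ acts compatibly on the functions and on the hyperplanes.

Take a generic straight path from a dominant point near $0$ to the nearest alcove at $\mu$. It crosses exactly the hyperplanes that strictly separate $0$ from $\mu$. Let $M$ be the ordered product of the following operators, one for each crossing:

- at a root hyperplane with linear function $\zeta$ and reflection $s_\zeta$, the divided difference $\zeta^{-1}(1-s_\zeta)$;
- at a factor hyperplane, multiplication by $\zeta^{p_+}$ or $\zeta^{p_-}$, according to whether $w$ increases or decreases.

For a holomorphic germ $g$, consider on $W_0$-invariant functions the difference operator
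$$D=\sum_{u\in W_0}u\circ\frac{g}{\prod_{\alpha\in R_0^+}\alpha(y)}\,M\,T_\mu.$$
It satisfies (R2), because divided differences, and antisymmetrization followed by division by the product of the positive roots, preserve holomorphy.

Expand the divided differences. Each term corresponds to a folding of the path, and its exponent is the vertex at which the folded path ends. The term carries one power of a factor for every factor hyperplane that this path crosses. Crossing a hyperplane and returning contributes the exponent $p_++p_-\ge0$. Hence (R1) holds.

The original gallery is minimal. By the subword property of the Bruhat order, every proper folding ends in the convex hull of $W_0\mu$ but not in $W_0\mu$. So the coefficient of $T_\mu$ is
$$\Delta^0_\mu\sum_{u\in W_0\cap W_\mu}u\Big(g\Big/\prod_{\alpha\in R_0^+,\ \alpha(\mu)=0}\alpha(y)\Big).$$
By the choice of $g$, the sum can be made any $(W_0\cap W_\mu)$-invariant germ. Summing the $W$-translates of such operators, over the points of the orbit $Wx_0$, proves (ii). ∎
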